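\documentclass[onecolumn,aps,prl,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lg}{\mathcal{L}}

\begin{document}

\title{Recovery and Loss of Branched Flow after an Arbitrary Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branched flow has been reported to recover downstream of a strong perturbation, and the effect has been attributed to interference. We prove the long range law of this recovery in the white noise paraxial model, uniformly in the effective Planck constant $\hbar$. At fixed resolution, the flux patterns of two pure states with fidelity $F$ have correlation $(1+Ft/t_*)/(1+t/t_*)$ at long range $t$, where $t_*\propto1/\hbar$. Even orthogonal states therefore produce the same pattern between the Ehrenfest scale and $t_*$. Classical rays recover permanently, with a relative mean square error of sharp order $1/t$. Waves of nonzero bandwidth do so with error $O(t^{-1}\log t)$. The role of interference is to limit the recovery.
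\end{abstract}

\maketitle

Rays in a smooth random potential are chaotic, and their flux gathers into branches~\cite{topinka,kaplan}. One might expect the pattern to be as fragile as the rays. Yet it survives a displacement of the source~\cite{jura}, an observation explained by the large overlap of the two emerging states~\cite{liuheller}. Liu~\cite{liu} then found numerically that quantum branches reappear behind a strongly perturbed region, whereas the classical branches in the same simulation do not. He proposed a heuristic explanation based on interfering, piecewise classical paths. This Letter answers the quantitative question left open there: how much of the pattern returns after an arbitrary perturbation, and over what range?

Several ingredients are known. Scintillation theory uses a transport equation for the fourth moment, and formally separates strong fluctuations into a broadband refractive part and a narrowband diffractive part~\cite{scint}. The sensitivity of directed speckle has been calculated by a Langevin method~\cite{agam}. Speckle statistics have been established rigorously in weak coupling limits~\cite{gs,bal}. For branched flow, closed equations for the intensity correlation are derived and solved numerically in~\cite{gpt}, and the effect of moving the source is simulated in~\cite{billings}. We know of no earlier proof of recovery. The estimates below hold at fixed disorder, require no overlap between the states, and are uniform down to the ray limit.

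We use the standard model of two dimensional flow through weak smooth disorder~\cite{dp,gs,gpt}. The range $t$ is measured in focusing distances and the transverse coordinate $x$ in correlation lengths. Waves ($0<\hbar\le1$) and rays ($\hbar=0$) obey
\begin{equation}
i\hbar\,d\psi=-\tfrac12\hbar^2\partial_x^2\psi\,dt+\psi\circ dB,
\qquad\quad dx=p\,dt,\quad dp=-\partial_xB(dt,x).
\label{model}
\end{equation}
The real centered Gaussian field $B(t,x)=\int e^{ikx}\hat B(t,dk)$ has covariance $\min(t,t')R(x-x')$, where $R(x)=\int S(k)e^{ikx}dk$. The spectrum $S$ is an even, nonnegative Schwartz function, and we choose units with $\int k^2S\,dk=1$. A state is a density matrix $\rho$ with Wigner function $W$, or for rays a probability density $W$. Its flux is $I=\int W\,dp$. We write $\langle\cdot\rangle$ for the average in a state and $\E$ for the disorder average.

For $\xi=(q,r)$ let $\chi(t,\xi)=\langle e^{-i(qx+rp)}\rangle$, so that $\chi(t,q,0)$ is the Fourier transform of the flux. Put $s(k,r)=(2/\hbar)\sin(\hbar kr/2)$, which means $kr$ for rays, and define
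\begin{equation}
\begin{aligned}
\lambda(r)&=\int S s^2\,dk, & JA(q,r)&=\int S(k)s(k,r)^2A(q-k,r)\,dk,\\
\nu_t(\xi)&=e^{-\int_0^t\lambda(r+qv)dv},\quad & N_tA(\xi)&=\nu_t(\xi)A(q,r+qt).
\end{aligned}
\end{equation}
With $r_u=r+q(t-u)$, It\^o's formula gives
\begin{equation}
\chi(t,\xi)=\nu_t(\xi)^{1/2}\chi(0,q,r+qt)
-\int_0^t\!\!\int\nu_{t-u}(\xi)^{1/2}s(k,r_u)\,\chi(u,q-k,r_u)\,\hat B(du,dk).
\label{ito}
\end{equation}
For two states in the same medium, the It\^o isometry then shows that $A_t=\mathrm{Re}\,\E\,\chi_1\chi_2^*$ satisfies
\begin{equation}
A_t=N_tA_0+\int_0^tN_{t-u}JA_u\,du.
\label{duhamel}
\end{equation}

Iterating this form of the fourth moment equation gives a sum over piecewise free paths with positive weights. Along a path $\dot r=q$, and $q$ jumps by $k$ at rate $Ss^2dk$. The generator of this Markov process is $\Lg=q\partial_r-U$, with $U=\lambda-J$. The jumps have mean zero and variance rate
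\begin{equation}
\int k^2Ss^2\,dk\le C\min(r^2,\hbar^{-2}).
\label{rate}
\end{equation}
Hence $\Lg|\xi|^2\le C|\xi|^2$, so second moments stay finite and jumps do not accumulate. The unique bounded solution of (\ref{duhamel}) is therefore $A_t=P_tA_0$, where $P_t$ is the transition semigroup. Sorting paths by their last jump gives
\begin{equation}
P_t=N_t+\int_0^tP_uJN_{t-u}\,du.
\label{last}
\end{equation}
The adjoint $P_t^\dagger$ is the mirror image of $P_t$ under $q\to-q$, and it obeys the same estimates. In particular Lebesgue measure is invariant and $P_t$ contracts every $L^p$ norm.

We now state the results. Place $t=0$ at the end of the perturbed region. The unperturbed and perturbed states there, labeled $1$ and $2$, may be random but are jointly independent of the downstream medium. We assume only that
\begin{equation}
\E\langle x^2+p^2\rangle_j\le M,\qquad \E\int W_j^2\,dx\,dp\le\Lambda,\qquad j=1,2.
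\label{hyp}
\end{equation}
This allows a smooth random slab of any strength and length, or a complete change of source. Put $t_0=\log(3+\Lambda)$. For waves $\Lambda=1/(2\pi\hbar)$ always works, and $t_0$ is then the Ehrenfest scale. For rays $\int W^2$ is unchanged by any Hamiltonian perturbation.

Two flows could look alike merely because their envelopes agree. We exclude this by comparing the filtered patterns $b_j=f*I_j$. Here $f$ is real, $g=|\hat f|^2/2\pi$ is bounded and supported in a band $0<q_-\le|q|\le q_+$, and $\int gS\,dq>0$. By (\ref{ito}), $\E b_j$ is exponentially small in $t$. We compare images of unit length through
\begin{equation}
K_{ij}(t)=\E\int_t^{t+1}\!du\int b_i(u,x)b_j(u,x)\,dx,\qquad
\C(t)=\frac{2K_{12}}{K_{11}+K_{22}}.
\end{equation}
Thus $1-\C$ is the relative mean square difference of the two patterns. Let $F_{ij}=\E\,\mathrm{Tr}\rho_i\rho_j$ for waves and $F_{ij}=0$ for rays.

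{\bf Theorem.} (i) As $t/t_0\to\infty$, uniformly in $0\le\hbar\le1$ and in all states obeying (\ref{hyp}) with a given $M$,
\begin{equation}
K_{ij}(t)=\frac{\beta}{t^3}+\frac{\alpha\hbar F_{ij}}{t^2}+o(\varepsilon_t),
\qquad \varepsilon_t=\frac1{t^3}+\frac{\hbar}{t^2}.
\label{main}
\end{equation}
Here $\alpha=\sqrt3\int g\,dq$, and $\beta\in(0,\infty)$, given by (\ref{beta}), depends only on $S$ and $f$. For pure states with fidelity $F=\E|\langle\psi_1|\psi_2\rangle|^2$ it follows that
\begin{equation}
\C(t)=\frac{1+Ft/t_*}{1+t/t_*}+o(1),\qquad t_*=\frac{\beta}{\alpha\hbar}.
\label{law}
\end{equation}

(ii) For rays, $1-\C(t)\le Ct_0/t$. If $\langle p\rangle_1\ne\langle p\rangle_2$ with positive probability at $t=0$, then $\liminf_{t\to\infty}t(1-\C(t))>0$.

(iii) Let each flux be a spectral average $\int I_\hbar\,\varpi(\hbar)\,d\hbar$, where $\varpi$ is a bounded probability density with compact support in $(0,1]$. Suppose that every component obeys (\ref{hyp}) and feels the potential $a(\hbar)B$, with $a$ between two positive constants. Then $1-\C(t)=O(t^{-1}\log t)$.

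The factor $a$ in (iii) accommodates electrons, whose deflection depends on their energy. The proof of the theorem shows that a pair of states is remembered through two conserved numbers only, the total flux and the fidelity. Below, $C$ and $c$ are positive constants depending on $S$, $f$ and $M$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(d\xi)$, and $A_t=P_tA$ for a general bounded $A\in L^2$.

{\bf We begin with the dissipation and its symmetry.} If $w$ is the Fourier variable conjugate to $q$, then $U$ is multiplication by
\begin{equation}
U(r,w)=\int Ss^2(1-\cos kw)\,dk\ \ge\ c\min(r^2,\hbar^{-2})\min(w^2,1).
\label{U}
\end{equation}
To obtain the bound, take a compact interval of positive $k$ on which $S\ge c$. For every $y$, we have $|\sin(ky/2)|\ge c\min(|y|,1)$ on two thirds of that interval. The same observation and $|s|\le|kr|$ give $c\min(r^2,1)\le\lambda(r)\le r^2$. We also have
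\begin{equation}
\|A\|^2-\|A_t\|^2=2\int_0^t\|U^{1/2}A_u\|^2du.
\label{energy}
\end{equation}
This is the variance formula for the bounded martingale $A_{t-u}(\xi_u)$ along a path $\xi_u$, integrated over the starting point.

For waves, $U$ is symmetric under $\hbar r\leftrightarrow w$. That exchange is performed by the unitary involution
\begin{equation}
\F A(q,r)=\frac{\hbar}{2\pi}\int A(q',r')e^{i\hbar(qr'-rq')}dq'dr'.
\end{equation}
Since $\F$ also commutes with $q\partial_r$, it commutes with $P_t$ and $P_t^\dagger$. For rays we set $\F=0$.

On at least a quarter of $0\le v\le t$, the quantity $|r+qv|$ is at least half its maximum. Hence $\nu_t\le\exp[-ct\min(1,r^2+t^2q^2)]$. With $d_t=r^2+(1+t)^2q^2$, Gaussian integration yields
\begin{equation}
\int_{|q|\le1,\ |r|\le1+t}d_t^{\,n}\,\nu_t\,d\xi\le C_n(1+t)^{-2-n},\qquad n\ge0.
\label{gauss}
\end{equation}

{\bf The flow back to the origin is controlled by the norm of the solution.} Let $\sigma(k)\ge0$ be bounded and rapidly decreasing. For $|q|\le1$ and $p=1,2,\infty$ we claim that
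\begin{equation}
\int_0^1du\int dk\,\sigma(k)|k|\,|A_u(q-k,r-qu)|\le C_\sigma(1+r^2)\|A\|_p.
\label{trace}
\end{equation}
Indeed, integration along free flights gives
\[
A_u(q-k,r-qu)=A(q-k,r-ku)-\int_0^u(UA_v)\big(q-k,\,r-qv-k(u-v)\big)dv.
\]
In each term replace $u$ by the second argument $y$. Then $|k|\,du=|dy|$ and $|y-r|\le1+|k|$. H\"older's inequality and $\|(1+y^2)^{-1}UA_v\|_p\le2\|A\|_p$ give (\ref{trace}).

Let $\Omega=[-1,1]^2$. Taking $\sigma=|k|S$ and using $s^2\le k^2r^2$, we find on $\Omega$, for $0\le j<t$,
\begin{equation}
\int_j^{\min(j+1,t)}|N_{t-u}JA_u|\,du\le C\|A_j\|_p\,H_{t-j},\qquad
H_\tau=\nu_{\max(\tau-1,0)}\,d_\tau(1+d_\tau).
\label{return}
\end{equation}
By the bounds on $\nu_t$, the $L^\infty$, $L^2$ and $L^1$ norms of $H_\tau$ on $\Omega$ are at most $C$, $C(1+\tau)^{-2}$ and $C(1+\tau)^{-3}$, respectively.

{\bf The norm contracts unless $A$ or $\F A$ has substantial weight near the origin.} As in the theory of hypocoercivity~\cite{villani}, transport compensates for the degeneracy of the dissipation. For small $\theta$ and $\gamma\le\theta/4$ put
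\[
V=\{|r|<\theta|q|\},\qquad \Omega_\gamma=\{|r|\le\gamma,\ |q|\le\gamma/\theta\},\qquad
Y(A)=\|1_{\Omega_\gamma}A\|+\|1_{\Omega_\gamma}\F A\|.
\]
Suppose that a path enters the cone $V$ with $q=q_0$, and follow it for a time $\theta^{1/2}$. Until $q$ has changed by $|q_0|/2$, we have $|r|\le3|q_0|$. By (\ref{rate}) and Chebyshev's inequality for the stopped martingale $q$, such a change has probability at most $C\theta^{1/2}$. If it does not occur, $r$ is monotone with speed at least $|q_0|/2$, and the path spends at most $6\theta$ in $V$.

Divide time into intervals of length $\theta^{1/2}$ and apply this at the first entrance in each. The expected fraction of time in $V$ is at most $C\theta^{1/2}$ from every starting point, also for the mirror process. Since $|P_uA|^2\le P_u|A|^2$, we obtain
\begin{equation}
\frac1\tau\int_0^\tau\|1_VA_u\|^2du\le C\theta^{1/2}\|A\|^2,\qquad\tau\ge1.
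\label{cone}
\end{equation}

By (\ref{U}), $U\ge c\gamma^2$ outside the three sets $|rw|\le\gamma$, $|r|\le\gamma$ and $|w|\le\gamma\hbar$. At fixed $r$, the operator $1_{|w|\le\gamma/|r|}\,1_{|q|\le|r|/\theta}$ has squared Hilbert--Schmidt norm $2\gamma/(\pi\theta)\le1/4$. The part of $A$ in the first set thus has norm at most $\|1_VA\|+\|A\|/2$. The second set lies in $V\cup\Omega_\gamma$. The third is carried to the second by $\F$, and is null for rays. Therefore
\begin{equation}
\|A\|^2\le C\big[\gamma^{-2}\|U^{1/2}A\|^2+\|1_VA\|^2+\|1_V\F A\|^2+Y(A)^2\big].
\label{static}
\end{equation}
Apply this to $A_u$ and integrate over $[t,t+1]$. Fix $\theta$ so small that, by (\ref{cone}), the cone terms contribute at most $\|A_t\|^2/4$. With (\ref{energy}) and $\Gamma=C\gamma^{-2}$ this gives
\[
(\Gamma+1)\|A_{t+1}\|^2\le(\Gamma+\tfrac14)\|A_t\|^2+C\sup_{t\le u\le t+1}Y(A_u)^2.
\]
Consequently there are $\kappa=\kappa(\gamma)<1$ and $C_1$ \emph{independent of} $\gamma$ such that, for each $t$,
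\begin{equation}
\|A_{t+1}\|\le\kappa\|A_t\|\qquad\text{or}\qquad\|A_t\|\le C_1\sup_{t\le u\le t+1}Y(A_u).
\label{dich}
\end{equation}

{\bf The full evolution inherits the decay of its jump-free part.} Put $\zeta_t=\|1_\Omega N_tA\|+\|1_\Omega N_t\F A\|$. Suppose that $\|A\|\le a_1+a_2$ and that $\zeta_t\le a_1(1+t)^{-1}+a_2(1+t)^{-2}$ for all $t$, where $a_1,a_2\ge0$. We claim that
\begin{equation}
\|A_t\|\le C\big[a_1(1+t)^{-1}+a_2(1+t)^{-2}\big].
\label{decay}
\end{equation}
Equations (\ref{duhamel}) and (\ref{return}), applied to $A$ and $\F A$, give a sum over integers $j$,
\begin{equation}
Y(A_t)\le\zeta_t+C\sum_{0\le j<t}\min\{\gamma,(1+t-j)^{-2}\}\,\|A_j\|.
\label{volterra}
\end{equation}
For $T\ge1$ let $\omega(t)=a_1T/(T+t)+a_2T^2/(T+t)^2$. Let $m$ be the supremum of $\|A_u\|/\omega(u)$ over an arbitrary finite interval starting at $0$. Since $\omega(j)/\omega(t)\le2+2(t-j)^2/(T+j)^2$, on that interval
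\[
Y(A_t)\le\omega(t)\big[1+C_2m(\gamma^{1/2}+T^{-1})\big].
\]
Choose first $\gamma$ and then $T$ so that $C_1C_2(\gamma^{1/2}+T^{-1})\le1/8$ and $\kappa'=(1+1/T)^2\kappa<1$. Because $\omega(t)\le(1+1/T)^2\omega(t+1)$, the alternative (\ref{dich}) gives $m\le\max(4,\ \kappa'm,\ 4C_1+m/2)$. Thus $m\le\max(4,8C_1)$, which proves (\ref{decay}).

The hypothesis on $\zeta_t$ is checked with (\ref{gauss}). A bound $|A|\le1$ contributes $C(1+t)^{-1}$, a bound $|A|\le|\xi|^2$ contributes $C(1+t)^{-2}$, and likewise for $\F A$.

{\bf We apply this estimate first to the detector.} Let $\mu=g(q)\delta(r)$ and $\phi=\int_0^1P_u^\dagger\mu\,du$. Plancherel's theorem gives $K_{ij}(t)=(\phi,P_tA)$, with $A=\mathrm{Re}\,\E\,\chi_i\chi_j^*$ taken at $t=0$. The measure $\phi$ is even and positive, with mass $\int g\,dq$ and bounded second moments. Taking $q=r=0$, $\sigma=g/|k|$ and $p=1$ in (\ref{trace}) shows that it has a bounded density.

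If a test function $X\ge0$ is supported in $|q|<q_-$, then $(\mu,N_uX)=0$. Hence (\ref{last}) gives
\[
(\phi,X)\le\int_0^1(\phi,JN_uX)\,du\le C\int_0^1\!du\int\lambda\,N_uX\,d\xi\le C\int|\xi|^2X\,d\xi.
\]
Together with (\ref{decay}), this proves for $\phi_t=P_t^\dagger\phi$ that
\begin{equation}
\phi\le C\min(1,|\xi|^2),\qquad\|\F\phi_t\|_\infty\le C\hbar,\qquad
\|\phi_t\|\le\frac{C}{(1+t)^2}+\frac{C\hbar}{1+t}.
\label{phi}
\end{equation}

{\bf The states enter only through their total flux and their fidelity.} Write $Z=qx+rp$. By Parseval's identity for Wigner functions, $\F A$ is the even part of $\E\,\mathrm{Tr}(\rho_ie^{-iZ}\rho_je^{iZ})$. So $A$ and $\F A$ are bounded by $1$, with $A(0)=1$ and $\F A(0)=F_{ij}$. In particular $Y(A_u)\le C$. Also $\|A\|^2\le4\pi^2\Lambda$, so (\ref{dich}) gives $\|A_{t_1}\|\le C$ at a time $t_1=Ct_0\ge1$.

Both functions are even. Expand them to second order along the segment from $0$ to $\xi$, using $\|[Z,\rho]\|_{\rm HS}^2\le4\langle Z^2\rangle$ for the trace. At any time this gives
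\[
|A_t-1|+|\F A_t-F_{ij}|\le C\,\E\big(\langle Z^2\rangle_i+\langle Z^2\rangle_j\big).
\]
By the mean of (\ref{ito}), the right side is at most $Ct_1(r^2+t_1^2q^2)$ at time $t_1$.

Fix a real, smooth, even $h$ supported in $\Omega\cap\{|q|<q_-\}$, with $h(0)=1$ and $\int h\,d\xi=0$. Then $|\F h|\le C\min(1,|\xi|^2)$. Decompose
\[
A_{t_1}=h+F_{ij}\,\F h+A'.
\]
We have $\|A'\|\le C$, and both $|A'|$ and $|\F A'|$ are at most $C\min\{1,t_1(r^2+t_1^2q^2)\}$. Using the first bound for $t\le t_1$ and the second for $t\ge t_1$, we find $\zeta_t\le Ct_1(1+t)^{-2}$ for $A'$. Now apply (\ref{decay}) and (\ref{phi}) to $(\phi,P_tA')=(\phi_{t/2},P_{t/2}A')$. The result is
\begin{equation}
K_{ij}(t_1+t)=(\phi,P_th)+F_{ij}\,(\F\phi,P_th)+O(t_1\varepsilon_t/t).
\label{reduce}
\end{equation}

To evaluate the two scalar products, we show that
\begin{equation}
\|P_th-N_th\|\le C(1+t)^{-3/2}.
\label{approx}
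\end{equation}
Let $z_t=\int N_th\,d\xi$, so that $z_0=0$ and $\dot z_t=-\int\lambda N_th\,d\xi$. By (\ref{gauss}), $z_t$ and $\dot z_t$ are $O((1+t)^{-2})$. Take a smooth, even, compactly supported $h_1$ that vanishes near $0$ and has integral $1$. From (\ref{last}),
\[
P_th=N_th-z_th_1+\int_0^tP_{t-u}D_u\,du,\qquad D_u=JN_uh+\dot z_uh_1-z_u\Lg h_1.
\]
We have $|JN_uh|\le Cr^2\int|N_uh|\,dq\le Cr^2(1+u)^{-3/2}$. With (\ref{gauss}), it follows that $\sup|D_u|/|\xi|^2$, $\|D_u\|$ and $\int|\xi|^2|D_u|\,d\xi$ are all $O((1+u)^{-3/2})$. The function $D_u$ is even and has integral zero, so the same bound holds for $|\F D_u|/|\xi|^2$. By (\ref{decay}), $\|P_{t-u}D_u\|\le C(1+u)^{-3/2}(1+t-u)^{-2}$, and integration proves (\ref{approx}).

Let $\eta$ be $\phi$ or $\F\phi$, and put $\eta_u=P_u^\dagger\eta$. Insert (\ref{approx}) into $(\eta_{t/2},P_{t/2}h)$ and use (\ref{last}) to get
\begin{equation}
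(\eta,P_th)=(\eta,N_th)+\int_0^{t/2}(\eta_u,JN_{t-u}h)\,du+O(t^{-1/2}\varepsilon_t).
\label{split}
\end{equation}
By the mirror image of (\ref{return}), the interval $j\le u\le j+1$ contributes at most
\begin{equation}
Ct^{-3}\min(\|\eta_j\|,\|\eta_j\|_\infty).
\label{unit}
\end{equation}
Moreover $\lambda=r^2+O(r^4)$ uniformly in $\hbar$. Hence, for bounded $u$,
\begin{equation}
N_{t-u}h\,(t^{-3/2}q,\ t^{-1/2}r)\longrightarrow e^{-r^2-rq-q^2/3}.
\label{scale}
\end{equation}
By the bound on $\nu_t$, this convergence holds in $L^1$ with any polynomial weight, uniformly in $\hbar$. The limit has $q$ integral $\sqrt{3\pi}\,e^{-r^2/4}$ and total integral $2\sqrt3\pi$.

{\bf The coefficient of the fidelity can now be read off.} For $\eta=\F\phi$, (\ref{phi}) and (\ref{unit}) bound the integral in (\ref{split}) by $Ct^{-3}(\hbar^{1/2}+\hbar\log t)$. This is $O(t^{-1/2}\varepsilon_t)$, because $\varepsilon_t\ge2\hbar^{1/2}t^{-5/2}$. Since $\F\phi=(\hbar/2\pi)[\int g\,dq+O(|\xi|^2)]$, (\ref{scale}) gives
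\begin{equation}
(\F\phi,P_th)=\alpha\hbar\,t^{-2}+o(\varepsilon_t).
\label{speckle}
\end{equation}

{\bf The remaining term is classical.} Extend $\phi_u$ to $-1\le u<0$ by $\phi_u=\int_0^{u+1}P_v^\dagger\mu\,dv$. Then $0\le\phi_u\le C$ for all $u$. Since $(\mu,N_vh)=0$, (\ref{last}) gives $(\phi,N_th)=\int_{-1}^0(\phi_u,JN_{t-u}h)\,du$. For a fixed integer $L\ge1$, (\ref{phi}), (\ref{split}) and (\ref{unit}) now yield
\begin{equation}
t^3(\phi,P_th)=\int_{-1}^L(\phi_u,t^3JN_{t-u}h)\,du+O(1/L)+o(1+\hbar t).
\label{head}
\end{equation}
Use (\ref{scale}), the expansion $s^2=k^2r^2+O(k^4r^4)$, and the $L^1$ continuity of translations of $k^2S$. They show that
\[
\big\|t^3JN_{t-u}h-q^2S(q)\,\vartheta_t(r)\big\|_1\to0,\qquad
\vartheta_t(r)=\sqrt{3\pi}\,t^{3/2}r^2e^{-tr^2/4}.
\]
The function $\vartheta_t$ has mass $4\sqrt3\pi$ and concentrates at $r=0$. Define
\[
\Phi=\int_{-1}^L\phi_u\,du,\qquad G_L^\hbar(r)=\int q^2S(q)\,\Phi(q,r)\,dq.
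\]
Integrating the forward equation gives $q\partial_r\Phi=\mu-\phi_L-U\Phi$ in the sense of distributions. Multiply by $qS(q)$ and integrate over $q$. The term with $\mu$ vanishes because $qSg$ is odd. Thus $G_L^\hbar$ is bounded, and Lipschitz on $|r|\le1$, uniformly in $\hbar$. The integral in (\ref{head}) is therefore $4\sqrt3\pi\,G_L^\hbar(0)+o(1)$.

The number $G_L^0(0)$ increases with $L$, and it is bounded by (\ref{gauss}), (\ref{phi}) and (\ref{unit}) at $\hbar=0$. We can thus define
\begin{equation}
\beta=4\sqrt3\pi\lim_{L\to\infty}G_L^0(0)\ \ge\ 2\sqrt3\pi\int|q|S(q)g(q)\,dq>0.
\label{beta}
\end{equation}
For the lower bound, note that near $r=0$ the jump-free paths contribute $g(q)/|q|$ to $\Phi$ on the side $qr>0$.

As $\hbar\to0$, the joint density of the jump times and sizes on a finite interval converges pointwise. By Scheff\'e's lemma the path laws converge in total variation. So $G_L^\hbar\to G_L^0$ in $L^1$, and the Lipschitz bound gives convergence at $r=0$. Considering $\hbar\le t^{-1/2}$ and $\hbar>t^{-1/2}$ separately, we get $G_L^\hbar(0)-G_L^0(0)=o(1+\hbar t)$ uniformly in $\hbar$. Letting $t\to\infty$ and then $L\to\infty$ in (\ref{head}) gives $(\phi,P_th)=\beta t^{-3}+o(\varepsilon_t)$. Together with (\ref{reduce}) and (\ref{speckle}), this proves (i).

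{\bf For rays the leading terms cancel in the difference of the patterns.} Equation (\ref{reduce}) gives $K_{11}+K_{22}-2K_{12}=O(t_0t^{-4})$, which with (\ref{main}) is the upper bound in (ii). For the lower bound take $A=\E|\chi_1-\chi_2|^2\ge0$. In $P_tA(q,0)$ keep only paths with one jump, from $q$ to $q-k$ at time $v$, where
\begin{equation}
t^{-1/2}\le v\le2t^{-1/2},\qquad|q-k|\le\tfrac12q_-t^{-3/2}.
\label{region}
\end{equation}
Here $s(k,qv)^2\ge c/t$ and both factors $\nu$ are bounded below. After integration against $g$, these paths have weight at least $ct^{-3}$ for large $t$. At their end points $|r|$ is of order $t^{-1/2}$ and the first coordinate is $O(t^{-3/2})$. There $|\chi_1-\chi_2|/|r|\to|\langle p\rangle_1-\langle p\rangle_2|$, so Fatou's lemma bounds $tA$ away from zero. The mean square difference is thus at least a positive multiple of $t^{-4}$, which proves (ii).

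{\bf A nonzero bandwidth removes the fidelity term.} Constants may now depend on $\varpi$ and $a$. Replacing $s$ by $a(\hbar)s$ changes only constants in the bounds up to (\ref{phi}). Consider two components $\hbar,\hbar'$ with coefficients $s,s'$ and semigroups $P_t,P_t'$, and let $\Delta=|\hbar-\hbar'|>0$. By (\ref{ito}), their cross moments evolve under a semigroup $\tilde P_t$ with jump weight $Sss'$ and loss rate $(\lambda+\lambda')/2$. The modulus of each path weight is the geometric mean of its weights under $P_t$ and $P_t'$. Hence
\begin{equation}
|\tilde P_tA|^n\le\tfrac12(P_t+P_t')|A|^n,\qquad n=1,2.
\label{dom}
\end{equation}
So (\ref{return}) and (\ref{cone}) remain valid, and so does (\ref{volterra}) with the $\F$ terms omitted. Equation (\ref{energy}) holds with the bounded multiplier $\tilde U=\frac12\int S|s-s'e^{ikw}|^2dk$. It satisfies
\begin{equation}
\tilde U\ge c\min(1,r^2)\min(1,w^2),\qquad
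\tilde U\ge c\min(1,\Delta^2r^2)-Cr^{-2}\quad\text{for }|w|\le1.
\label{Utwo}
\end{equation}
The first bound follows as in (\ref{U}) on keeping only the imaginary part of $s-s'e^{ikw}$. For the second, expand the square. The terms containing $R(\hbar r)$, $R(\hbar'r)$ and $R((\hbar+\hbar')r/2\pm w)$ are $O(r^{-2})$. The others add up to at least $c\sum_\pm[R(0)-R(w\pm\Delta r/2)]$.

Put $Q=Q_0\Delta^{-1/4}$, with $Q_0$ large depending on $\theta$. By (\ref{Utwo}), $\tilde U\ge c\gamma^2\theta^2Q^{-2}$ outside the two sets $\{|r|\le\gamma\}$ and $\{|r|\le\theta Q^3,\ |w|\le\theta/Q\}$. The first lies in $V\cup\Omega_\gamma$. By the Hilbert--Schmidt bound, the part of $A$ in the second has norm at most $\theta^{1/2}\|A\|+\|1_{V'}A\|$, where $V'=\{|r|\le\theta Q^3,\ |q|\ge Q\}$.

The variance rate (\ref{rate}) is now bounded. A path of either component that enters $V'$ therefore changes $q$ by $Q/2$ within a time $\theta^{1/2}Q^2$ with probability at most $C\theta^{1/2}$. Otherwise it spends at most $4\theta Q^2$ of that time in $V'$. Thus (\ref{cone}) holds for $V'$ with $\tau=Q^2$. Averaging the analog of (\ref{static}) over a time $Q^2$ cancels the factor $Q^2$ in front of the dissipation. We recover (\ref{dich}) with time step $Q^2$, with $Y(A)=\|1_{\Omega_\gamma}A\|$, and with $\kappa$ and $C_1$ independent of $\Delta$.

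Suppose now that $|A|\le C\min(1,|\xi|^2)$ and $\|A\|_1\le C$. Then (\ref{dom}) and (\ref{decay}) give $\|\tilde P_tA\|\le C/(1+t)$. Repeat the argument following (\ref{volterra}) with $T=T_0Q^2$ for a large constant $T_0$, with $\omega(t)=T/(T+t)^2$, and with the supremum $m$ restricted to $u\ge T$. The ratio defining $m$ is bounded on $[T,3T]$ by the estimate just obtained. For $t\ge2T$, the term $\zeta_t$ and the terms $j<T$ in (\ref{volterra}) total at most $CTt^{-2}\le C\omega(t)$. Finally $\omega(t)\le(1+1/T_0)^2\omega(t+Q^2)$. So $m\le C$ as before, and
\begin{equation}
\|\tilde P_tA\|\le C\min(t^{-1},\ \Delta^{-1/2}t^{-2}).
\label{band}
\end{equation}

By (\ref{hyp}), the function $A=\E\,(\chi_1-\chi_2)_\hbar(\chi_1-\chi_2)_{\hbar'}^*$ meets these conditions. By (\ref{phi}) and (\ref{dom}), so does $\tilde\phi=\int_0^1\tilde P_u^\dagger\mu\,du$. Apply (\ref{band}) to both factors of $(\tilde P_{t/2}^\dagger\tilde\phi,\tilde P_{t/2}A)$ and integrate over the two components:
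\[
K_{11}+K_{22}-2K_{12}\le C\int_0^1\min(t^{-2},\ \Delta^{-1}t^{-4})\,d\Delta\le Ct^{-4}\log t.
\]

It remains to check that the spectral average does not erase the pattern itself. The It\^o isometry and Jensen's inequality in (\ref{ito}) give
\[
\E\Big|\int\varpi\,\chi_\hbar(t,q,0)\,d\hbar\Big|^2\ge
\int_0^t\!dv\int dk\,S(k)\,\Big|\int\varpi\,\nu_v(q,0)^{1/2}s(k,qv)\,\E\chi_\hbar(t-v,q-k,qv)\,d\hbar\Big|^2.
\]
In the region (\ref{region}), for large $t$ and every component, we have $s\ge ct^{-1/2}$, $\nu_v\ge c$ and $\mathrm{Re}\,\E\chi_\hbar\ge c$. Hence $K_{jj}\ge ct^{-3}$, which proves (iii).

To summarize, the resolved flux pattern recovers from perturbations of any strength. Equation (\ref{law}) gives $\C\to1$ throughout $\log(1/\hbar)\ll t\ll1/\hbar$, even when $F=0$. The recovery is classical, and it is permanent for rays and for broadband waves. For a monochromatic wave, interference eventually lowers the correlation to the fidelity. This establishes a stability of the kind reported in~\cite{liu}, but with the opposite role for interference.

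The theorem concerns the model (\ref{model}), and hence ranges short compared with the transport mean free path. It describes a pattern of fixed resolution that fades with distance, the recovered part having contrast of order $t^{-3/4}$. We have not evaluated the constants in the error terms, so we make no claim about the particular finite range simulation of~\cite{liu}. The crossover could be tested by sending two orthogonal beams separately through one medium and varying their bandwidth.

\end{document}
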